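\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathbb{G}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Equivariant embeddings of supergroups]{Equivariant embeddings of homogeneous superspaces and wonderful completions of quasi-reductive supergroups}
\author{Claude}
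\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the method of Harish-Chandra pairs from supergroups to their actions. This yields the toroidal embeddings and the wonderful completion of a quasi-reductive supergroup in every characteristic other than two. The closed orbits of the completion correspond to the conjugacy classes of Borel supersubgroups, and they are joined by odd reflections. In odd characteristic we also classify the equivariantly normal embeddings of an arbitrary homogeneous superspace. Applications to supermonoids and to conjugation invariant functions are given.
\end{abstract}
\maketitle

\section*{Introduction}

Our aim is to construct and classify equivariant embeddings of algebraic supergroups and of their homogeneous superspaces, over an algebraically closed field $\Bbbk$ of characteristic $p\neq 2$. The starting point is a question about quasi-reductive supergroups.

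Let $\G$ be such a supergroup, so that $G=\G_{ev}$ is connected and reductive. Fix a maximal torus $T$, and let $\Delta$ be the set of all roots, even and odd. With a view to a structure theory in positive characteristic, Zubkov \cite{zub} investigated the centralizers $\G_\alpha$ of the maximal subtori $T_\alpha\leq\ker\alpha$. He closed by asking how the Weyl group $W$ should be enlarged by odd reflections.

For an adjoint semisimple group, one variety holds together the chambers, the parabolic subgroups and their Levi factors. This is the wonderful completion \cite{dp, str}. It is the basic object of a larger theory, which includes toroidal embeddings, reductive monoids and the Luna--Vust classification. We carry this theory over to supergroups, and find the odd reflections in the boundary. No classification of supergroups is used.

The usual construction closes up $G$ in the projectivized endomorphisms of a simple module. It does not transfer directly, since Borel supersubgroups need not be conjugate and flag supervarieties need not be projective. We build the superschemes from even data instead. Let $V$ be the odd part of the Lie superalgebra of $\G$. An action is called \emph{odd-transitive} if $V$ maps onto the odd tangent space at every point. The results are as follows.

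1. For any smooth connected supergroup $\G$, the odd-transitive $\G$-superschemes form a category equivalent to that of pairs $(X,\HH)$. Here $X$ is a $G$-scheme and $\HH\subseteq V\otimes\OO_X$ is a $G$-stable subbundle such that $[\HH,\HH]$ acts on $X$ by zero (Theorem \ref{equivalence}).

2. If $p=0$, every homogeneous superspace $\G/\mathbb{H}$ has a smooth equivariant completion with normal crossing boundary (Corollary \ref{completion}). If $p>0$, the equivariantly normal embeddings of $\G/\mathbb{H}$ correspond bijectively to the normal embeddings of $G/H$ (Theorem \ref{normal}). So the Luna--Vust classification holds for supergroups in odd characteristic. This bijection fails when $p=0$.

3. The toroidal embeddings of a quasi-reductive supergroup correspond to the $W$-stable fans on whose cones no root, even or odd, changes sign (Theorem \ref{toroidal}). If $\Delta$ spans the rational character space, there is a smallest complete one, the \emph{wonderful completion} $\overline{\G}$ (Theorem \ref{wonderful}). Its closed orbits correspond to the conjugacy classes of Borel supersubgroups. The orbits just above them are fibre bundles with the fibres $\G_\alpha/T_\alpha$, and each of them represents an even or an odd reflection. For $p=0$ we also treat symmetric superspaces.

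4. If $p>0$, the equivariantly normal affine supermonoids over a quasi-reductive supergroup are classified by $W$-stable cones of weights (Theorem \ref{monoids}).

5. If $\G$ is quasi-reductive and $V^T=0$, then the supercharacters of the simple modules form a basis of the algebra of conjugation invariant functions (Theorem \ref{class}). This is a Chevalley restriction theorem, valid for all $p\neq2$.

We also show that the hypothesis of \cite{zub} on the reductivity of centralizers is false (Remark \ref{hypothesis}).

The equivalence in point 1 is modelled on the theory of Harish-Chandra pairs \cite{mas-shib}. For homogeneous $X$ it amounts to the description of $\G/\mathbb{H}$ by Masuoka and Takahashi \cite{mas-tak}. Spherical supervarieties were introduced by Sherman \cite{sher}, and toric supervarieties were studied by Jankowski \cite{jank}. We know of no earlier construction of wonderful or toroidal completions for general quasi-reductive supergroups. The device of taking limits of isotropy subalgebras in a Grassmannian goes back to Demazure and to \cite{dp}. For odd reflections and Weyl groupoids see \cite{serg-km}; toric varieties attached to Weyl groupoids appear in \cite{crt}. The invariants in point 5 were described for $\mathrm{GL}(m|n)$ in \cite{lz}, and their analogues for simple complex Lie superalgebras in \cite{sergeev}.

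Section 1 fixes the notation and contains three lemmas on superschemes. The equivalence of categories is proved in Section 2 and applied to homogeneous superspaces in Section 3. Sections 4 and 5 deal with toroidal embeddings and supermonoids. Invariant functions and the hypothesis of \cite{zub} are the subject of Section 6.

\section{Auxiliary results}

The case $p=0$ is allowed unless it is excluded explicitly. Superschemes are separated and of finite type over $\Bbbk$, and supergroups are affine. For a superscheme $\X$, let $\II$ be the ideal generated by the odd functions, $X=\X_{ev}$ the subscheme it defines, and $\NN=\II/\II^2$. The ideal $\II$ is nilpotent, and there is a canonical surjection $\bigwedge\NN\to\mathrm{gr}_{\II}\OO_\X$. A superscheme is affine or complete if and only if its even part is.

We call $\X$ \emph{locally split} if it is locally the product of a scheme with some $\A^{0|n}$. In that case the above surjection is bijective, and $\X$ is smooth if and only if $X$ is.

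Throughout, $\G$ is a smooth connected supergroup with even part $G$ and Lie superalgebra $\mathfrak{G}$, and $V=\mathfrak{G}_{\bar1}$. We use three known facts.
\begin{itemize}
\item Closed supersubgroups $\mathbb{H}$ correspond to pairs $(H,\mathfrak{H}_{\bar1})$, where $H\leq G$ is a subgroup scheme and $\mathfrak{H}_{\bar1}\subseteq V$ is an $H$-submodule with $[\mathfrak{H}_{\bar1},\mathfrak{H}_{\bar1}]\subseteq\mathrm{Lie}(H)$. A $\G$-supermodule is a $G$-supermodule with a compatible action of $\mathfrak{G}$ \cite{mas-shib}.
\item There is an isomorphism $\G\simeq\A\times G$ of right $G$-superschemes that preserves the origin, where $\A=\mathrm{Spec}\bigwedge V^*$ \cite{mas}.
\item The quotient $\G/\mathbb{H}$ is a smooth superscheme. Its even part is $G/H$, and its odd tangent space at the origin is $V/\mathfrak{H}_{\bar1}$ \cite{mas-tak}.
\end{itemize}

\begin{lm}\label{iso}
Let $\X'$ be locally split. A morphism $\X'\to\X$ that induces isomorphisms of the even parts and of the sheaves $\NN$ is an isomorphism.
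\end{lm}
\begin{proof}
The composite $\bigwedge\NN\to\mathrm{gr}\,\OO_\X\to\mathrm{gr}\,\OO_{\X'}$ is bijective and the first arrow is onto. Hence the second arrow is bijective, and the filtrations are finite.
\end{proof}

If $\X$ is locally split too, the condition on $\NN$ can be tested on the odd tangent spaces at closed points. The next lemma is the odd case of the Frobenius theorem.

\begin{lm}\label{odd frobenius}
Let $R$ be a super-commutative superalgebra and $\FF\subseteq\mathrm{Der}(R)$ a submodule closed under the bracket. Suppose that $\FF$ has a basis of odd derivations $u_1,\dots,u_r$, and that the matrix $(u_i\theta_j)$ is invertible for some odd $\theta_1,\dots,\theta_r\in R$. Then
\[R=R^{\FF}\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_r).\]
In particular, $R^\FF\simeq R/(\theta_1,\dots,\theta_r)$.
\end{lm}
\begin{proof}
Pass to the basis $\partial_i$ with $\partial_i\theta_j=\delta_{ij}$. The element $[\partial_i,\partial_j]$ of $\FF$ kills all $\theta_l$, so it is zero. Thus the $\partial_i$ anticommute and $\partial_i^2=0$. The identity $f=\partial_1(\theta_1f)+\theta_1\partial_1f$ gives $R=\ker\partial_1\otimes\bigwedge(\theta_1)$. For $i>1$ the subalgebra $\ker\partial_1$ contains $\theta_i$ and is stable under $\partial_i$, so we can proceed by induction.
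\end{proof}

\begin{lm}\label{frobenius}
If $p>0$, the Frobenius morphism of $X$ extends to a finite morphism $F:\X\to X^{(1)}$, which is functorial and compatible with products. If $X$ is projective, then so is $\X$.
\end{lm}
\begin{proof}
An even section of $\II$ is locally a sum of products of two odd functions, so its $p$-th power vanishes. Therefore the $p$-th power of an even function depends only on its restriction to $X$. This defines $F$, which is finite because $\X$ is of finite type. A superscheme that is finite over a projective scheme is projective.
\end{proof}

\section{Harish-Chandra pairs for actions}

Let $\G$ act on $\X$. Each $v\in\mathfrak{G}$ gives a derivation $D_v$ of $\OO_\X$, and $[D_v,D_w]=\pm D_{[v,w]}$, with a sign that will play no role. The derivations $D_v$, $v\in V$, induce a $G$-equivariant $\OO_X$-linear map
\[\rho:\NN\to V^*\otimes\OO_X .\]
The action is \emph{odd-transitive} if $V\to(T_x\X)_{\bar1}$ is onto for every closed point $x$. This says that $\rho$ is injective on all fibres. By Nakayama's lemma, $\rho$ then identifies $\NN$ with a subbundle. Its annihilator $\HH\subseteq V\otimes\OO_X$ is the \emph{odd isotropy bundle}.

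Fix a basis $(v_i)$ of $V$. A \emph{$\G$-pair} $(X,\HH)$ consists of a $G$-scheme $X$ and a $G$-stable subbundle $\HH\subseteq V\otimes\OO_X$ such that
\begin{equation}\label{pair}
\sum_{i,j}f_if'_j\,D_{[v_i,v_j]}=0\quad\text{in }\mathrm{Der}(\OO_X)
\end{equation}
for all local sections $\sum f_iv_i$ and $\sum f'_jv_j$ of $\HH$. A morphism $(X,\HH)\to(X',\HH')$ is a $G$-morphism $f:X\to X'$ with $\HH\subseteq f^*\HH'$.

For derivations of the structure sheaf of a superscheme, write $\xi\equiv\xi'$ if $\xi-\xi'$ takes values in $\II$. Two rules will be used.
\begin{itemize}
\item[(a)] If $\xi\equiv0$ and $\xi'\equiv0$, then $[\xi,\xi']\equiv0$.
\item[(b)] If $\xi,\xi'$ are odd derivations and $f,f'$ are even functions, then $[f\xi,f'\xi']\equiv ff'[\xi,\xi']$. Indeed, $\xi f'$ and $\xi'f$ are odd.
\end{itemize}

\begin{lm}\label{is a pair}
If $\X$ is odd-transitive, then $(X,\HH)$ is a $\G$-pair.
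\end{lm}
\begin{proof}
Lift the coefficients of two sections of $\HH$ to even functions on $\X$. By the definition of $\HH$, we have $\sum f_iD_{v_i}\equiv0$ and $\sum f'_jD_{v_j}\equiv0$. Now \eqref{pair} follows from (a) and (b).
\end{proof}

Conversely, let $(X,\HH)$ be a $\G$-pair. Consider the induced $\G$-superscheme
\[\E=\G\times^GX\simeq\A\times X,\]
whose even part is $X$. Restriction to $X$ is an equivalence from the $\G$-equivariant coherent sheaves on $\E$ to the $G$-equivariant coherent supersheaves on $X$. This is descent along the trivial $G$-torsor $\G\times X\to\E$. The equivalence preserves local freeness in both directions. Moreover, \emph{an equivariant map of such sheaves vanishes as soon as its restriction to $X$ does}.

The sheaf $\TT=\mathrm{Der}(\OO_\E)$ is equivariant. The product decomposition shows that $\xi\equiv0$ if and only if $\xi\in\II\TT$, and that
\[\TT|_X=\mathrm{Der}(\OO_X)\oplus(V\otimes\OO_X).\]
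The two summands are the even and the odd part, and $v\in V$ corresponds to $D_v$. Hence $\HH$ is the restriction of a unique equivariant submodule $\FF\subseteq\TT$, which locally has a basis of odd derivations.

\begin{lm}\label{integrable}
The submodule $\FF$ is closed under the bracket.
\end{lm}
\begin{proof}
The bracket induces an equivariant $\OO_\E$-bilinear map $\FF\times\FF\to\TT/\FF$. It suffices to show that this map vanishes on $X$. Let $u,u'$ be odd sections of $\FF$. Choose even functions $f_i,f'_j$ such that
\[u\equiv\tilde u:=\sum f_iD_{v_i},\qquad u'\equiv\tilde u':=\sum f'_jD_{v_j}.\]
Since $\FF$ is equivariant, $[D_{v_i},u']$ is a section of $\FF$. It is even, so it lies in $\II\FF$. By (b) we obtain $[\tilde u,u']\equiv0$, and likewise $[u,\tilde u']\equiv0$. Therefore (a) gives
\[0\equiv[u-\tilde u,\,u'-\tilde u']\equiv[u,u']+[\tilde u,\tilde u'].\]
The last term is $\equiv0$ by (b) and \eqref{pair}.
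\end{proof}

\begin{pr}\label{construction}
The space $X$ with the sheaf $\OO_\E^{\FF}$ is a locally split odd-transitive $\G$-superscheme $\X(X,\HH)$, whose $\G$-pair is $(X,\HH)$.

For any $\G$-superscheme $\X'$, the $\G$-morphisms $\X(X,\HH)\to\X'$ correspond bijectively to the $G$-morphisms $f:X\to X'$ such that $\HH$ annihilates the image of $f^*\NN'$ in $V^*\otimes\OO_X$.
\end{pr}
\begin{proof}
Let $x\in X$ be a closed point. Choose a complement $V'$ to $\HH_x$ in $V$, and let $\A'\subseteq\A$ be the corresponding linear subspace. It is cut out by independent linear coordinates $\theta_1,\dots,\theta_r$. By Lemma \ref{integrable}, we can apply Lemma \ref{odd frobenius} near $x$. It gives
\begin{equation}\label{local}
\OO_\E=\OO_\E^\FF\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_r),\qquad \OO_\E^\FF\simeq\OO_{\A'\times X}.
\end{equation}
Thus $\X=\X(X,\HH)$ is a locally split superscheme with even part $X$. The morphism $q:\E\to\X$ is locally a projection with fibre $\A^{0|r}$.

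By \eqref{local}, taking $\FF$-invariants commutes with base change to any superalgebra $R$. Every element of $\G(R)$ preserves $\FF_R$, so it acts on $\X_R$. This defines an action of $\G$ for which $q$ is equivariant. The sheaf $\NN$ of $\X$ is a subbundle of $V^*\otimes\OO_X$ of corank $r$ that is killed by $\HH$. Hence $\X$ is odd-transitive, with odd isotropy bundle $\HH$.

The $G$-morphisms $f:X\to X'$ correspond to the $\G$-morphisms $\tilde f:\E\to\X'$. The morphism $\tilde f$ factors through $q$ if and only if the equivariant pairing
\[\FF\otimes\tilde f^*\Omega_{\X'}\to\OO_\E\]
vanishes, and this can be tested on $X$. On $X$ the even part of $f^*\Omega_{\X'}$ pairs to zero by parity, and the odd part is $f^*\NN'$. So we obtain the stated condition. The factorization is unique and equivariant because $q$ is faithfully flat.
\end{proof}

\begin{theorem}\label{equivalence}
The functor $\X\mapsto(X,\HH)$ is an equivalence from the category of odd-transitive $\G$-superschemes to the category of $\G$-pairs.
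\end{theorem}
\begin{proof}
Let $\X$ be odd-transitive. By Lemma \ref{is a pair} and Proposition \ref{construction}, the identity of $X$ extends to a $\G$-morphism $\X(X,\HH)\to\X$. It is an isomorphism on the sheaves $\NN$, since $\rho$ identifies both with the annihilator of $\HH$. By Lemma \ref{iso} it is an isomorphism. Everything else is contained in Proposition \ref{construction}.
\end{proof}

\begin{cor}\label{local product}
Let $\X$ be odd-transitive and $x\in X$ a closed point.
\begin{enumerate}
\item Near $x$, the action map $\A'\times X\to\X$ is an isomorphism. In particular, $\X$ is smooth if and only if $X$ is.
\item Each $G$-stable locally closed subscheme $X'\subseteq X$ is the even part of an odd-transitive supersubscheme of $\X$. In the above coordinates it is $\A'\times X'$.
\item If $X'$ is the orbit of $x$, then this supersubscheme is $\G/\mathbb{S}$, where $\mathbb{S}$ has the Harish-Chandra pair $(\mathrm{Stab}_G(x),\HH_x)$.
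\end{enumerate}
\end{cor}
\begin{proof}
The first statement is \eqref{local}. For the second, apply the construction to the $\G$-pair $(X',\HH|_{X'})$. By \eqref{pair}, $[\HH_x,\HH_x]$ lies in the Lie algebra of the scheme-theoretic stabilizer, so $\mathbb{S}$ exists. The superscheme $\G/\mathbb{S}$ is odd-transitive and has the required $\G$-pair.
\end{proof}

\section{Embeddings of homogeneous superspaces}

Let $\Y=\G/\mathbb{H}$ and $Y=G/H$, where $\mathbb{H}$ is any closed supersubgroup. An \emph{embedding} of $\Y$ is a $\G$-superscheme that contains $\Y$ as a schematically dense open orbit. A morphism of embeddings is a morphism extending the identity of $\Y$. If it exists, it is unique and equivariant.

The odd isotropy bundle of $\Y$ is given by the \emph{Gauss map}
\[\gamma:Y\to\mathrm{Gr}(V),\qquad gH\mapsto\mathrm{Ad}(g)\mathfrak{H}_{\bar1}.\]

\begin{theorem}\label{gauss}
The correspondence $\X\mapsto X$ is an equivalence between the odd-transitive embeddings of $\Y$ and those embeddings of $Y$ to which $\gamma$ extends as a morphism.
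\end{theorem}
\begin{proof}
By Corollary \ref{local product}(1), $\Y$ is schematically dense in an odd-transitive $\X$ if and only if $Y$ is schematically dense in $X$. The bundle $\HH$ of such an embedding extends $\gamma$. Conversely, an extension of $\gamma$ to $X$ defines a subbundle $\HH$. Its $G$-stability and the identity \eqref{pair} hold over $Y$, and hence over $X$. Morphisms of embeddings commute with the extended Gauss maps. It remains to apply Theorem \ref{equivalence}.
\end{proof}

\begin{cor}\label{completion}
Every homogeneous superspace $\Y$ has a complete odd-transitive embedding. If $p>0$, it can be chosen projective. If $p=0$, it can be chosen smooth, with boundary a union of smooth $\G$-stable divisors of codimension $1|0$ that cross normally.
\end{cor}
\begin{proof}
Realize $Y$ as an orbit in the projective space $\mathbb{P}(E)$ of a $G$-module. Let $X$ be the closure of the graph of $\gamma$ in $\mathbb{P}(E)\times\mathrm{Gr}(V)$. If $p=0$, replace $X$ by a functorial, hence equivariant, log resolution that is an isomorphism over $Y$ (see \cite[Chapter 3]{kollar}). Now use Theorem \ref{gauss}, Corollary \ref{local product} and Lemma \ref{frobenius}.
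\end{proof}

A superscheme usually has no normalization, because nilpotent functions may acquire poles of any order. The action of $\G$ supplies the missing bound. We call an embedding $\X$ \emph{$\G$-normal} if every finite morphism of embeddings $\X'\to\X$ is an isomorphism. For $\G=G$ this is ordinary normality. For any embedding $\X$, let $X^\nu$ be the normalization of $X_{red}$. It is a normal embedding of $Y$.

\begin{theorem}\label{normal}
Let $p>0$. The correspondence $\X\mapsto X^\nu$ is a bijection from the $\G$-normal embeddings of $\Y$ to the normal embeddings of $Y$, up to isomorphism. Every embedding is the image of a unique $\G$-normal one under a finite morphism of embeddings.

If $\X$ is $\G$-normal, then $X^\nu\to\X$ is a homeomorphism, and for every open $U\subseteq X^\nu$
\begin{equation}\label{functions}
\OO_\X(U)=\{f\in\OO_\Y(U\cap Y)\mid (af)|_Y\text{ is regular on $U$ for all }a\in\mathrm{U}(\mathfrak{G})\}.
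\end{equation}
\end{theorem}
\begin{proof}
Let $M$ be a normal embedding of $Y$. Let $M^\circ$ be the set of its smooth points at which $\gamma$ is defined. This is a $G$-stable open subset. Its complement has codimension at least two, since $M$ is normal and $\mathrm{Gr}(V)$ is complete. Let $\mathbb{M}^\circ$ be the smooth embedding attached to $M^\circ$ by Theorem \ref{gauss}.

The sheaf $F_*\OO_{\mathbb{M}^\circ}$ is a vector bundle on $(M^\circ)^{(1)}$. It is equivariant for the action of $\G$ through $F:\G\to G^{(1)}$. Its direct image on the normal variety $M^{(1)}$ is a coherent reflexive sheaf of superalgebras, and it is equivariant by flat base change. Let $\mathbb{M}$ be the relative spectrum of this sheaf. It is an embedding of $\Y$, finite over $M^{(1)}$.

Restriction to $M^\circ$ gives a map $\OO_{\mathbb{M}}\to\OO_M$ with nilpotent kernel. Thus the Frobenius morphism of $M$ factors as $M\to\mathbb{M}\to M^{(1)}$, with the first arrow finite and surjective. So both arrows are homeomorphisms, and $M$ is the normalization of $\mathbb{M}_{red}$.

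Let $\X$ be any embedding with $X^\nu=M$, and let $\nu:M\to X$ be the natural morphism. The odd isotropy bundle of $\mathbb{M}^\circ$ annihilates the image of $\nu^*\NN$ over $Y$, and hence over $M^\circ$. Proposition \ref{construction} provides a morphism $\mathbb{M}^\circ\to\X$. If $U\subseteq\X$ is affine and open, then $\nu^{-1}(U)$ is affine in $M$, and so in $\mathbb{M}$. The functions on this part of $\mathbb{M}$ are exactly those on $\nu^{-1}(U)\cap\mathbb{M}^\circ$. Therefore our morphism extends to $\mathbb{M}\to\X$. The extension is finite, because it is finite on the reduced schemes.

In particular, if $\X$ is $\G$-normal, then $\X\simeq\mathbb{M}$. Conversely, let $\X\to\mathbb{M}$ be a finite morphism of embeddings. Then $X^\nu=M$, so there is also a morphism $\mathbb{M}\to\X$. Both extend the identity of $\Y$, so they are mutually inverse. Hence $\mathbb{M}$ is $\G$-normal. This proves all the statements except \eqref{functions}.

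Both sides of \eqref{functions} are unchanged when $U$ is replaced by $U\cap M^\circ$. So let $U\subseteq M^\circ$. The inclusion $\subseteq$ is clear. Let $f$ belong to the right-hand side, and pull it back to $\E$, which gives an element of $\bigwedge V^*\otimes\OO(U\cap Y)$. Suppose that its coefficients in exterior degrees below $m$ are regular on $U$. Apply $D_{v_{i_1}}\cdots D_{v_{i_m}}$ and restrict to $Y$. The result is, up to sign, the corresponding coefficient of degree $m$, plus a function regular on $U$. By induction, all the coefficients are regular. The resulting function on $\E|_U$ is $\FF$-invariant by density, so $f\in\OO_{\mathbb{M}}(U)$.
\end{proof}

If $G$ is reductive and $Y$ is spherical, the normal embeddings of $Y$ are classified by coloured fans, in any characteristic \cite{lv, knop}. By Theorem \ref{normal}, for $p>0$ the same coloured fans classify the $\G$-normal embeddings of $\Y$.

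\section{Toroidal embeddings of quasi-reductive supergroups}

From now on $G$ is reductive. We regard $\G$ as a homogeneous superspace for $\G\times\G$, acting by $(g,h)x=gxh^{-1}$. Let $\mathsf{X}^*$ and $\mathsf{X}_*$ be the lattices of characters and cocharacters of $T$. Write $V^\beta$ for the weight spaces of $V$, and $\T=\mathrm{Cent}_\G(T)$ for the Cartan supersubgroup. Its Harish-Chandra pair is $(T,V^0)$.

The hyperplanes $\alpha^\perp$, $\alpha\in\Delta$, divide $\mathsf{X}_*\otimes\mathbb{R}$ into open \emph{chambers}. Each of them lies in a Weyl chamber. A rational cone is \emph{adapted} if no root takes both signs on it, or equivalently, if it lies in the closure of a chamber. A fan is adapted if all its cones are.

Let $\sigma$ be an adapted cone, $\varphi$ a cocharacter in its relative interior, and $T_\sigma$ the subtorus spanned by $\sigma$. Let $U^\pm_\sigma$ be the unipotent subgroup of $G$ whose roots $\alpha$ satisfy $\pm\langle\alpha,\varphi\rangle>0$. The pair
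\[\Big(U^\pm_\sigma,\ \bigoplus_{\pm\langle\beta,\varphi\rangle>0}V^\beta\Big)\]
defines a supersubgroup $\U^\pm_\sigma$, which does not depend on $\varphi$. Set $\mathbb{L}_\sigma=\mathrm{Cent}_\G(T_\sigma)$ and $\mathbb{P}^\pm_\sigma=\mathbb{L}_\sigma\ltimes\U_\sigma^\pm$. For a chamber $C$ we have $\mathbb{L}_C=\T$. The supersubgroups $\mathbb{B}_C=\mathbb{P}^+_C$ and their $G$-conjugates are the \emph{Borel supersubgroups}.

A normal embedding of $G$ is \emph{toroidal} if $G\to G_{ad}$ extends to a morphism into the wonderful completion of $G_{ad}$. The following facts hold in any characteristic \cite[Section 6.2]{bk}.
\begin{itemize}
\item[(T1)] The toroidal embeddings $X(\Sigma)$ correspond to the $W$-stable fans $\Sigma$ in which every cone lies in a closed Weyl chamber. The closure of $T$ is the toric variety of $\Sigma$, and $X(\Sigma)$ is smooth, complete or projective if and only if this toric variety is. A morphism $X(\Sigma')\to X(\Sigma)$ exists if and only if every cone of $\Sigma'$ lies in a cone of $\Sigma$.
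\item[(T2)] The orbits correspond to the $W$-orbits of cones. The orbit of $\sigma$ contains the point $x_\sigma=\lim_{t\to0}\varphi(t)$, where $\varphi$ is in the relative interior of $\sigma$. Its closure consists of the orbits of the cones that have $\sigma$ as a face.
\item[(T3)] Let $Z_\sigma$ be the affine toric variety of $\sigma\in\Sigma$. Let $U^\pm$ be opposite maximal unipotent subgroups normalized by $T$, with the roots of $U^+$ nonnegative on $\sigma$. Then multiplication $U^+\times Z_\sigma\times U^-\to X(\Sigma)$ is an open immersion, and distinct $T$-orbits of $Z_\sigma$ lie in distinct $G\times G$-orbits.
\end{itemize}
We call an embedding of $\G$ \emph{toroidal} if it is odd-transitive and its even part is toroidal.

\begin{theorem}\label{toroidal}
The toroidal embeddings of $\G$ correspond bijectively to the adapted $W$-stable fans $\Sigma$. The embedding $\X(\Sigma)$ has the even part $X(\Sigma)$, and it is smooth or complete if and only if $\Sigma$ is. Moreover:
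\begin{enumerate}
\item Let $\sigma\in\Sigma$ lie in the closure of a chamber $C$, and put $\overline{\T}_\sigma=\T\times^TZ_\sigma$. Then multiplication
\[\U^+_C\times\overline{\T}_\sigma\times\U^-_C\to\X(\Sigma)\]
is an open immersion.
\item The orbit $\mathbb{O}_\sigma$ of $x_\sigma$ has codimension $(\dim\sigma\,|\,0)$, and the stabilizer of $x_\sigma$ is
\[\mathbb{S}_\sigma=(\U^-_\sigma\times\U^+_\sigma)\,(T_\sigma\times e)\,\mathrm{diag}(\mathbb{L}_\sigma).\]
Thus $\mathbb{O}_\sigma$ is a homogeneous bundle over $\G/\mathbb{P}^-_\sigma\times\G/\mathbb{P}^+_\sigma$ with the fibre $\mathbb{L}_\sigma/T_\sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Gauss map is $\gamma(g)=\{(\mathrm{Ad}(g)v,v)\mid v\in V\}\in\mathrm{Gr}(V\oplus V)$. Its domain of definition in $X(\Sigma)$ is $G\times G$-stable. By equivariance, (T2) and (T3), the map $\gamma$ extends to $X(\Sigma)$ if and only if $\gamma|_T$ extends to every $Z_\sigma$. For $t\in T$ we have
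\[\gamma(t)=\bigoplus_\beta\{(\beta(t)v,v)\mid v\in V^\beta\}.\]
So $\gamma|_T$ is the map $t\mapsto([\beta(t):1])_\beta$ into a product of projective lines indexed by the odd roots, followed by a closed immersion into the Grassmannian. A character $\beta$ extends to a morphism $Z_\sigma\to\mathbb{P}^1$ if and only if $\beta$ or $-\beta$ is nonnegative on $\sigma$. Hence $\gamma$ extends exactly when $\Sigma$ is adapted. The first assertions now follow from Theorem \ref{gauss} and Corollary \ref{local product}.

(1) Let $V^\pm$ be the odd part of the Lie superalgebra of $\U_C^\pm$. For $x\in Z_\sigma$, the above computation shows that $\HH_x$ is spanned by the vectors
\begin{equation}\label{limit}
\begin{aligned}
&(\beta(x)v,\ v),&& v\in V^\beta\subseteq V^+\oplus V^0,\\
&(v,\ (-\beta)(x)v),&& v\in V^\beta\subseteq V^-.
\end{aligned}
\end{equation}
The characters that occur here are regular functions on $Z_\sigma$. It follows that $(V^+\oplus V^0,0)\oplus(0,V^-)$ is a complement to $\HH_x$. Thus the multiplication map is bijective on the odd tangent spaces at the points $(e,x,e)$. By equivariance under $U^+_C\times U^-_C$, the same holds at all closed points. Now apply (T3) and Lemma \ref{iso}.

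(2) The even part $S_\sigma$ of $\mathbb{S}_\sigma$ fixes $x_\sigma$, as one sees by acting on $\varphi(t)$ and letting $t\to0$. The resulting map from $(G\times G)/S_\sigma$ to the orbit is birational, because by (T3) both have the open cell $U^+_C\times T/T_\sigma\times U^-_C$. Being equivariant, it is an isomorphism. At $x=x_\sigma$, formula \eqref{limit} says that $\HH_x$ is the sum of the following spaces:
\begin{itemize}
\item $(V^\beta,0)$ for $\langle\beta,\varphi\rangle<0$;
\item $(0,V^\beta)$ for $\langle\beta,\varphi\rangle>0$;
\item $\mathrm{diag}(V^\beta)$ for $\langle\beta,\varphi\rangle=0$.
\end{itemize}
This is the odd part of the Lie superalgebra of $\mathbb{S}_\sigma$, and Corollary \ref{local product} applies. Finally, $(\mathbb{P}^-_\sigma\times\mathbb{P}^+_\sigma)/\mathbb{S}_\sigma\simeq\mathbb{L}_\sigma/T_\sigma$.
\end{proof}

\begin{cor}
Every quasi-reductive supergroup has a smooth complete toroidal embedding. Its boundary is a union of smooth stable divisors of codimension $1|0$ that cross normally.
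\end{cor}
\begin{proof}
Cut a closed Weyl chamber along the hyperplanes of the odd roots. Subdivide the result into a smooth fan, and take its $W$-translates.
\end{proof}

Suppose that $\Delta$ spans $\mathsf{X}^*\otimes\mathbb{Q}$, which means that $\G$ has no nontrivial central torus. Then the closed chambers and their faces form a complete fan $\Sigma_\Delta$. We call $\overline{\G}=\X(\Sigma_\Delta)$ the \emph{wonderful completion} of $\G$, although it usually has several closed orbits.

\begin{theorem}\label{wonderful}
Let $\Delta$ span $\mathsf{X}^*\otimes\mathbb{Q}$.
\begin{enumerate}
\item The superscheme $\overline{\G}$ is complete, and it is projective if $p>0$. Every complete toroidal embedding of $\G$ has a unique morphism to $\overline{\G}$.
\item It is smooth if and only if every closed chamber is generated by a basis of $\mathsf{X}_*$.
\item Its closed orbits correspond bijectively to the $G$-conjugacy classes of Borel supersubgroups. There is only one closed orbit if and only if every odd root is proportional to an even root.
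\item Let $\sigma\subseteq\alpha^\perp$ be the common wall of two chambers $C$ and $C'$. Then $\mathbb{O}_\sigma$ has the fibre $\G_\alpha/T_\alpha$, and the orbits in its closure are $\mathbb{O}_\sigma$, $\mathbb{O}_C$ and $\mathbb{O}_{C'}$.

If $\alpha$ is proportional to an even root, then $\mathbb{O}_C=\mathbb{O}_{C'}$, and the fibre has the even part $\mathrm{SL}_2$ or $\mathrm{PSL}_2$. Otherwise $\mathbb{O}_C\neq\mathbb{O}_{C'}$, and the fibre has the even part $G_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The fan $\Sigma_\Delta$ is the normal fan of a zonotope, so it is projective. Every complete adapted fan refines it. Thus (1) and (2) follow from (T1), Theorem \ref{gauss}, Theorem \ref{toroidal} and Lemma \ref{frobenius}.

By (T2), the closed orbits correspond to the $W$-orbits of chambers. The supersubgroup $\mathbb{B}_C$ determines $C$. The maximal tori of its even part are conjugate in that even part, so $\mathbb{B}_C$ and $\mathbb{B}_{C'}$ are $G$-conjugate if and only if $C'\in WC$. Each $W$-orbit of chambers has exactly one member in a given Weyl chamber. Hence there is a single orbit exactly when no root hyperplane cuts a Weyl chamber. This proves (3).

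In (4) we have $T_\sigma=T_\alpha$, so that $\mathbb{L}_\sigma=\G_\alpha$. The closure is given by (T2). If $\alpha$ is proportional to an even root, the reflection in that root interchanges $C$ and $C'$, and $G_\alpha/T_\alpha$ is semisimple of rank one. Otherwise $C$ and $C'$ lie in the same Weyl chamber, and $G_\alpha=T$.
\end{proof}

In the second case of (4), the passage from $\mathbb{B}_C$ to $\mathbb{B}_{C'}$ is an odd reflection. So the closed orbits of $\overline{\G}$ and the orbits just above them are the vertices and the edges of the graph of the Weyl groupoid. Even reflections give loops, and odd reflections join distinct vertices. The fibres attached to the loops are the supergroups described in Sections 3 and 4 of \cite{zub}.

\begin{example}
The completion $\overline{\G}$ is smooth in each of the following cases.

For $\G=\mathrm{GL}(m|n)/G_m$, the roots form a system of type $A_{m+n-1}$, and $\mathsf{X}^*$ is its root lattice. There are $(m+1)(n+1)-2$ boundary divisors and $\binom{m+n}{m}$ closed orbits. Each closed orbit is a product of two varieties of complete superflags.

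For $\G={\bf Q}(n)/G_m$, the even and the odd roots coincide. There is one closed orbit, and the even part of $\overline{\G}$ is the variety of complete collineations.

For the periplectic supergroup $\G={\bf P}(n)/\mu_2$, $n\geq2$, the hyperplanes are those of type $C_n$, and $\mathsf{X}^*$ is the root lattice of $C_n$. Since $W=S_n$, there are $2^n$ closed orbits.

For the adjoint supergroups of ortho-symplectic type and of the types $D(2,1;\zeta)$, $G(3)$, $F(4)$, the simple roots of every chamber form a basis of $\mathsf{X}^*=\mathbb{Z}\Delta$.
\end{example}

The same argument applies to symmetric superspaces. Let $p=0$, let $\theta$ be an involution of $\G$, and let $\mathbb{K}$ have the Harish-Chandra pair $(K,V^\theta)$, where $K=G^\theta$. Choose a torus $A\leq G$, maximal among those on which $\theta$ acts by inversion.

The toroidal embeddings of $G/K$ correspond to the fans for the torus $A/(A\cap K)$ that lie in a fixed closed Weyl chamber of the restricted root system. Each has an open subset $U\times Z$ that meets all the orbits. Here $U$ is a unipotent subgroup of $G$, and $Z\supseteq A/(A\cap K)$ is the toric variety of the fan \cite[Sections 26 and 29]{tim}.

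\begin{pr}
The odd-transitive embeddings of $\G/\mathbb{K}$ with toroidal even part correspond to those of the above fans on whose cones no $A$-weight of $V$ changes sign.
\end{pr}
\begin{proof}
As before, $\gamma$ extends if and only if its restriction to $A/(A\cap K)$ extends to $Z$. The involution $\theta$ interchanges the $A$-weight spaces $V^\beta$ and $V^{-\beta}$. Therefore
\[\gamma(aK)=(V^A)^\theta\oplus\bigoplus_{\pm\beta\neq0}\{\beta(a)^2v+\theta v\mid v\in V^\beta\}.\]
This map extends to $Z$ if and only if each character $2\beta$ extends to a morphism $Z\to\mathbb{P}^1$. It remains to use Theorem \ref{gauss}.
\end{proof}

\section{Supermonoids}

The normal affine embeddings of $G$ are monoids. They correspond to the $W$-stable rational polyhedral cones $\pi\subseteq\mathsf{X}^*\otimes\mathbb{R}$ with nonempty interior. A $G$-module has its matrix coefficients in the coordinate algebra of the monoid $M_\pi$ if and only if its weights lie in $\pi$. For these facts see \cite[Chapter 5]{renner} and \cite{ritt}, and also \cite{vin} for $p=0$.

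Let $R_\pi\subseteq\Bbbk[\G]$ be the span of the matrix coefficients of all finite dimensional $\G$-supermodules whose weights lie in $\pi$. It is a supersubbialgebra.

\begin{lm}\label{coefficients}
A function $f\in\Bbbk[\G]$ lies in $R_\pi$ if and only if $(af)|_G\in\Bbbk[M_\pi]$ for all $a\in\mathrm{U}(\mathfrak{G}\oplus\mathfrak{G})$.
\end{lm}
\begin{proof}
The space $R_\pi$ is $\G\times\G$-stable and restricts into $\Bbbk[M_\pi]$. Conversely, let a homogeneous $f$ satisfy the condition, and let $E$ be the $\G\times\G$-submodule it generates. Then $E$ is finite dimensional and is spanned by $G\times G$-translates of the functions $af$. Hence it restricts into $\Bbbk[M_\pi]$. Under right translations, $E$ is a $\G$-supermodule whose space of matrix coefficients is $E$ itself. Its weights therefore lie in $\pi$, and $f\in R_\pi$.
\end{proof}

\begin{theorem}\label{monoids}
Let $p>0$. Every superalgebra $R_\pi$ is finitely generated. The map $\pi\mapsto\mathrm{Spec}\,R_\pi$ is a bijection onto the isomorphism classes of $\G\times\G$-normal affine embeddings of $\G$. In particular, every such embedding is a supermonoid.
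\end{theorem}
\begin{proof}
A $\G\times\G$-normal embedding $\X$ is affine if and only if $X^\nu$ is, since there are finite morphisms $X^\nu\to\X\to(X^\nu)^{(1)}$. By Theorem \ref{normal}, there is exactly one such embedding with $X^\nu=M_\pi$. By \eqref{functions} and Lemma \ref{coefficients}, its coordinate superalgebra is $R_\pi$.
\end{proof}

\begin{example}
Theorems \ref{normal} and \ref{monoids} fail for $p=0$. Take $\G=\mathrm{GL}(1|1)\times G_m$, with the odd roots $\pm\alpha$, where $\alpha=(1,-1,0)$. Let
\[\pi=\{(a,b,c)\mid a\geq c,\ b\geq c,\ c\geq0\}.\]
The restriction of $R_\pi$ to $T$ is the algebra of a monoid of weights $\Gamma\subseteq\pi$.

The bracket of the two odd root vectors acts on the weight $\mu=(a,b,c)$ by $a+b$. If $a+b\neq0$, a supermodule with the weight $\mu$ must therefore have one of the weights $\mu\pm\alpha$. So $(c,c,c)\notin\Gamma$ for $c>0$. On the other hand, for each $\mu$ there is a supermodule with the weights $\mu$ and $\mu-\alpha$ only. So $(c+1,c,c)\in\Gamma$ for all $c\geq0$.

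These elements are indecomposable in $\Gamma$. Indeed, $a+b-2c$ equals $1$ on them, is nonnegative on $\pi$, and vanishes on $\pi$ only at the points $(c,c,c)$. Hence $R_\pi$ is not finitely generated.

Suppose that $\X$ is a $\G\times\G$-normal embedding with $X^\nu=M_\pi$. By Chevalley's theorem on finite surjections, $\X$ is affine. Lemma \ref{coefficients} gives $\Bbbk[\X]\subseteq R_\pi$. Adjoining a finite dimensional stable supersubspace of $R_\pi$ to $\Bbbk[\X]$ produces a finite morphism of embeddings, because modulo nilpotents the new functions lie in $\Bbbk[M_\pi]$. Thus $\Bbbk[\X]=R_\pi$, which is impossible.
\end{example}

\section{Applications and concluding remarks}

The boundary controls the growth of invariant functions. Let $\Bbbk[\G]^\G$ be the superalgebra of functions invariant under conjugation, and let $f$ be a homogeneous element of it. Decompose $f|_\T$ into weight components for the translation action of $T$. Let $\Pi(f)$ be the convex hull of the weights that occur. Let $E(f)$ be the $\G\times\G$-submodule generated by $f$, regarded as a $\G$-supermodule under right translations.

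\begin{pr}\label{polytope}
All the weights of $E(f)$ lie in $\Pi(f)$. In particular, the restriction map $\Bbbk[\G]^\G\to\Bbbk[\T]$ is injective.
\end{pr}
\begin{proof}
We may assume that $T\neq e$. Let $\varphi$ be a primitive cocharacter in a chamber $C$, and let $m$ be an integer with $\langle\mu,\varphi\rangle\geq-m$ on $\Pi(f)$. Half-spaces of this kind cut out $\Pi(f)$. So it suffices to prove the same inequality for the weights of $E(f)$.

Let $\sigma$ be the ray through $\varphi$, and let $\Sigma$ consist of $0$ and the $W$-translates of $\sigma$. Then $\X=\X(\Sigma)$ is smooth, and its boundary is a single orbit $\mathbb{D}$, a stable Cartier divisor. Consider the morphism
\[\kappa: \G\times\overline{\T}_\sigma\to\X,\qquad (g,z)\mapsto gzg^{-1}.\]
By Theorem \ref{toroidal}(2), the supergroups $e\times\U^+_C$ and $\U^-_C\times e$ fix $x_\sigma$. So at $x_\sigma$, conjugation by $\U^+_C$ gives the same tangent vectors as left translation, and conjugation by $\U^-_C$ gives the same ones as right translation. By Theorem \ref{toroidal}(1), the differential of $\kappa$ at $(e,x_\sigma)$ is onto. Hence $\kappa$ is smooth at this point, and the map of local rings is faithfully flat.

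Since $\mathbb{D}$ is stable, its preimage is $\G\times(\mathbb{D}\cap\overline{\T}_\sigma)$. The function $\kappa^*f$ is the pull-back of $f|_\T$, so it has a pole of order at most $m$ along this preimage. By faithful flatness, $f$ is a section of $\OO(m\mathbb{D})$ near $x_\sigma$.

For $m'>m$, the sheaf $\OO(m'\mathbb{D})/\OO(m\mathbb{D})$ is filtered by vector bundles on the irreducible variety $\mathbb{D}_{ev}$. A section of it that vanishes on a nonempty open subset of $\mathbb{D}$ is therefore zero. Thus $f\in H^0(\X,\OO(m\mathbb{D}))$. This space is $\G\times\G$-stable, so it contains $E(f)$.

Let $\mu$ be a weight of $E(f)$. Its weight space is stable under left translations, so it contains a function that does not vanish at $e$. This function restricts on $T$ to a nonzero multiple of $\mu$, and it has a pole of order at most $m$. Hence $\langle\mu,\varphi\rangle\geq-m$.
\end{proof}

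The \emph{supercharacter} of a finite dimensional supermodule $L$ is the function $\chi_L(g)=\mathrm{str}_L(g)$. It belongs to $\Bbbk[\G]^\G$.

\begin{theorem}\label{class}
Let $\G$ be quasi-reductive with $V^0=0$. The supercharacters of the simple $\G$-supermodules, taken up to parity change, form a basis of $\Bbbk[\G]^\G$. Restriction to $T$ maps $\Bbbk[\G]^\G$ isomorphically onto the span of the formal supercharacters.
\end{theorem}
\begin{proof}
Here $\T=T$. We use the usual highest weight theory, which comes from the triangular decomposition of $\mathrm{Dist}(\G)$ (cf. \cite{serg, shib}). For a fixed chamber, a simple supermodule is determined up to parity by its highest weight, and its highest weight space is one-dimensional. Hence the supercharacters in question are linearly independent.

Let $f\neq0$ be a homogeneous invariant function. By Proposition \ref{polytope}, the polytope $\Pi=\Pi(f)$ is not empty. Choose a cocharacter $\varphi$ in a chamber that separates the lattice points of $\Pi$, and let $\lambda$ be the point of $\Pi$ where $\varphi$ is maximal. Then $\lambda$ is a weight of $E(f)$, and it is the highest one by Proposition \ref{polytope}.

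So $E(f)$ has a composition factor $L$ of highest weight $\lambda$, with all its weights in $\Pi$. For a suitable scalar $b$, the weights of $(f-b\chi_L)|_T$ lie in $\Pi$ and are smaller than $\lambda$. After finitely many such steps we reach an invariant function that vanishes on $T$. It is zero by Proposition \ref{polytope}.
\end{proof}

The theorem covers the general linear, ortho-symplectic, periplectic and exceptional supergroups in every characteristic other than two. For $p=0$ and the basic classical types, the ring of formal supercharacters was computed in \cite{sv}. The condition $V^0=0$ cannot be dropped, since the odd determinant of ${\bf Q}(1)$ is a nonzero invariant function that vanishes on $T$.

\begin{rem}\label{hypothesis}
Following \cite{zub}, call a supergroup reductive if its unipotent radical is trivial. Hypothesis 6.6 of that paper predicts that centralizers of tori in a reductive quasi-reductive supergroup are reductive. This is false, so the fibres in Theorem \ref{toroidal} need not be reductive even if $\G$ is.

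Take the reductive supergroup $\mathbb{K}(1)$ of \cite[Section 5.1]{zub}. It has
\[G=\mathrm{GL}_2,\qquad V=\mathrm{det}^{-1}\oplus(\mathfrak{sl}_2\otimes\det),\]
and the bracket pairs the two summands into $\mathfrak{sl}_2$. The weights of $V$ are $(-1,-1)$, $(2,0)$, $(1,1)$ and $(0,2)$. The centralizer of the torus $\{\mathrm{diag}(1,s)\}$ has the Harish-Chandra pair $(T,V^{(2,0)})$, with zero bracket. Its unipotent radical is $\mathbb{G}_a^-\neq e$.
\end{rem}

Two questions remain open. For $p>0$, we do not know whether every homogeneous superspace has a smooth odd-transitive completion. By Theorem \ref{gauss}, this is a problem of equivariant resolution for ordinary varieties. For $p=0$, we have no general criterion for a normal embedding of $G/H$ to come from a $\G$-normal embedding of $\G/\mathbb{H}$.

\end{document}
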